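# SHORTEST TOPOLOGICAL QUANTUM CODES OF DISTANCE THREE ON EVERY CLOSED SURFACE

Claude

*Autonomous unpublished manuscript*

> We determine the least length of a binary surface code of minimum distance three on every closed surface, orientable or not. On a surface that encodes $k\ge1$ logical qubits, the shortest code has parameters
> $$\Big[\Big[\,k-2+2\Big\lceil \tfrac{5+\sqrt{8k+9}}{2}\Big\rceil,\;k,\;3\,\Big]\Big].$$
> There are exactly two exceptions. On the Klein bottle the shortest code is $[[11,2,3]]$, and on the double torus it is $[[15,4,3]]$. The constructions are explicit, and the lower bound covers degenerate codes.

## 1. Introduction

Quantum error-correcting codes protect stored information against decoherence. Kitaev [1] showed how to obtain such a code from a graph embedded in a surface, with one qubit on each edge. Freedman and Meyer [2] observed that Shor's $[[9,1,3]]$ code arises in this way from the projective plane.

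Bombin and Martin-Delgado [3, 4] introduced the least number $\mu(\Sigma,d)$ of edges in an embedding in a surface $\Sigma$ whose code has distance $d$. They described its calculation as a hard problem. From self-dual embeddings of the complete graphs $K_s$, $s\equiv1\pmod 4$, they obtained $[[\binom s2,\binom s2-2s+2,3]]$ codes, whose rate tends to one. Such orientable embeddings also exist for $s\equiv0\pmod4$ [5].

Naghipour, Jafarizadeh and Shahmorad [6] gave two further classes with distance at least three and rate tending to one, using self-complementary self-dual graphs. Their codes have $n-k=4\sqrt k+O(1)$. Codes from complete multipartite graphs and from other maps appear in [7, 8], and high-rate color codes of small distance are studied in [9]. To our knowledge, the existing surface codes give only upper bounds on $\mu(\Sigma,3)$ beyond the smallest cases, and those from complete graphs reach only a sparse set of genera.

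The purpose of this work is to compute $\mu(\Sigma,3)$ for all closed surfaces. Put
$$\kappa(z)=\binom z2-2z+2=\frac{(z-1)(z-4)}2,\qquad s(k)=\Big\lceil \frac{5+\sqrt{8k+9}}{2}\Big\rceil .$$
For $k\ge1$, the number $s(k)\ge 5$ is the least positive integer $s$ with $\kappa(s)\ge k$. We prove that a closed surface $\Sigma$ with $k=2-\chi(\Sigma)\ge1$ satisfies
$$\mu(\Sigma,3)=k-2+2s(k),\tag{1.1}$$
except that the Klein bottle and the double torus each need one more qubit. The optimal redundancy is therefore $n-k=2\sqrt{2k}+O(1)$, and every code in the two classes of [6] can be replaced by a shorter one. The result is an analogue, for codes, of the theorems on minimal triangulations [10, 11], in which these two surfaces are also exceptional.

Section 2 recalls maps and their homology. Section 3 gives the operations and the small maps that we need. Section 4 decides when a nearly complete graph and a nearly complete dual can occur together. Section 5 proves the lower bound and presents the optimal codes. Section 6 concludes.

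## 2. Maps and homology

**Maps.** A *map* is a cellular embedding of a connected graph $G=(V,E)$ in a closed surface $\Sigma$. Loops and parallel edges are allowed. We write $F$ for the set of faces and $G^*$ for the dual graph, and we identify the edges of $G$ and $G^*$. Deleting an edge from one of these graphs contracts it in the other.

**Cycles and boundaries.** Chains have coefficients in $\mathbb Z_2$. A *boundary* of $G$ is a sum of faces, or equivalently an edge cut of $G^*$. The first homology group has dimension
$$k=2-\chi(\Sigma)=|E|+2-|V|-|F|.\tag{2.1}$$

**Face lists.** A list of closed walks in a connected simple graph is the list of faces of a map when two conditions hold:

i) every edge is traversed twice in total;

ii) at each vertex, the corners of the walks join the incident edges into a single cycle, called the *link*.

The map is orientable exactly when the walks can be directed so that each edge is traversed once in each direction.

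Suppose that no walk repeats an edge and no two walks share two edges. Then every cycle of corners has length at least three, so ii) is automatic at vertices of degree at most five.

**Flags.** We also use the standard description by flags [12]. A *flag* is an edge with a choice of one end and one side. Each flag is paired with three others: by changing the end, by changing the side, and by crossing its corner.

Vertices are the cycles formed by the side and corner pairings. Faces are the cycles formed by the end and corner pairings. Any re-pairing of the corners that leaves the flag graph connected gives a map, which is orientable exactly when the flag graph is bipartite.

## 3. Labelled maps and their splices

**Definition 3.1.** A *labelled map* on a set $B$ is a map whose vertices and faces are each labelled bijectively by $B$. Thus $G$ and $G^*$ are both graphs on $B$.

- The map is *marked at* $x$ if the face $x$ is incident with the vertex $x$. It is *marked* if this holds for every $x\in B$.
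- It is an *$(s,j)$-map* if $|B|=s$, both graphs are simple, and there are $\binom s2-j$ edges.

**Lemma 3.2.** If $j\le s-2$, the faces of an $(s,j)$-map can be relabelled so that it is marked.

**Proof.** Suppose that some $u\ge1$ vertices are incident with at most $u-1$ faces. At least $\binom u2+u(s-u)-j$ edges meet these vertices. In the simple graph $G^*$, all of these edges join two of those faces, so there are at most $\binom{u-1}2$ of them. Hence $j\ge u-1+u(s-u)\ge s-1$, a contradiction. Hall's theorem gives the relabelling. ∎

The next operation is a surgery of the kind used by Edmonds [13]. Building self-dual embeddings from smaller ones goes back to [14, 15], and connected sums of codes appear in [3]. Here the marking lets us control the graph and its dual together.

**Lemma 3.3 (splicing).** Let $M$ and $M'$ be labelled maps on $B$ and $B'$, both marked at every point of $B\cap B'\ne\emptyset$. There is a labelled map on $B\cup B'$ whose graph is the union of their graphs and whose dual graph is the union of their dual graphs, with multiplicities added. All marks are preserved. Moreover:

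i) if $M$ and $M'$ are orientable, the new map can be chosen orientable;

ii) if $M$ or $M'$ is nonorientable, or if $|B\cap B'|\ge2$, it can be chosen nonorientable.

**Proof.** For each $x\in B\cap B'$, choose a corner $\{\alpha_x,\beta_x\}$ of $M$ and a corner $\{\alpha'_x,\beta'_x\}$ of $M'$, each at vertex $x$ in face $x$. Replace them by $\{\alpha_x,\beta'_x\}$ and $\{\alpha'_x,\beta_x\}$. This joins the two vertex cycles labelled $x$ into one, and it joins the two face cycles labelled $x$ into one. Different points concern different cycles. The assertions on graphs and marks follow.

If both flag graphs are bipartite, name the flags so that all $\alpha$'s are black and all $\beta$'s are white. The new flag graph is then bipartite, which proves i).

Removing the chosen corners turns distinct vertex cycles into paths of odd length. So each flag graph stays connected, and stays nonbipartite if it was so. This proves ii) when one map is nonorientable. If both are orientable and $|B\cap B'|\ge2$, interchange $\alpha'_x$ and $\beta'_x$ for exactly one $x$. No two-colouring is then possible. ∎

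We only splice maps whose graphs share no adjacent pair of labels, and likewise for their duals. The resulting graphs are therefore simple.

The second operation is the classical addition of an edge through a crosscap.

**Lemma 3.4.** Let $G$ and $G^*$ be simple, and let a face $h$ contain consecutive vertices $v,u,w$. Let $f$ and $g$ be the faces across $uv$ and $uw$. Suppose that $v,w$ are nonadjacent in $G$ and that $f,g$ are nonadjacent in $G^*$.

Replace the step $u,v$ of $f$ by $u,w,v$, and the step $u,w$ of $g$ by $u,v,w$. The result is a nonorientable map with graphs $G+vw$ and $G^*+fg$. Marks are preserved, as are all corners containing neither $uv$ nor $uw$.

**Proof.** The cyclic sequences of faces and edges around $u,v,w$ change as follows:
$$\begin{aligned}
u:&\quad f,uv,h,uw,g\ \longmapsto\ f,uw,h,uv,g,\\
v:&\quad f,uv,h\ \longmapsto\ f,vw,g,uv,h,\\
w:&\quad g,uw,h\ \longmapsto\ g,vw,f,uw,h.
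\end{aligned}$$
So the links remain cycles, and $fg$ is the only new dual edge.

If $h$ is directed $v\to u\to w$, a coherent orientation would force both $f$ and $g$ to contain $v\to w$. Hence the map is nonorientable. ∎

We now list the building blocks. Let $C_m(a_1,a_2,\dots)$ denote the graph on $\mathbb Z_m$ with differences $\pm a_1,\pm a_2,\dots$.

**(B1) Wheels.** The *wheel on* a cycle $(x_1,\dots,x_m)$ is the plane wheel with that rim and a new hub $z$. Label the triangle $(z,x_i,x_{i+1})$ by $x_i$, and the outer face by $z$. The graph and its dual coincide, and the map is marked at every rim point.

There is also a fully marked version $W_m$. Label the outer face by $x_1$, the triangle $(z,x_i,x_{i+1})$ by $x_{i+1}$ for $i<m$, and the last triangle by $z$. Thus $W_3=K_4$ is a marked $(4,0)$-map, $W_4$ is a marked $(5,2)$-map, and $W_5$ is a marked $(6,5)$-map. In $W_4$, the pair $\{x_2,x_4\}$ is a non-edge of both graphs.

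**(B2) Tori with crosscaps.** Let $a,b$ generate $\mathbb Z_m$, with $\pm a,\pm b$ distinct. The faces
$$F_i=(i,\ i+a,\ i+a+b,\ i+b),\qquad i\in\mathbb Z_m,$$
form a square grid on the torus. Label $F_i$ by $i+b$. This gives a marked map $T(m;a,b)$ in which both graphs equal $C_m(a,b)$. In particular, $T(5;1,2)$ carries $K_5$ and $T(8;1,3)$ carries $K_{4,4}$.

Consider the corner $i,\ i+a,\ i+a+b$ of $F_i$. The faces across its edges are $F_{i-b}$ and $F_{i+a}$, with labels $i$ and $i+a+b$. For different $i$, these corners have no edge in common.

Let $I\subseteq\mathbb Z_m$ be nonempty, and suppose that the pairs $\{i,i+a+b\}$, $i\in I$, are distinct non-edges. Applying Lemma 3.4 for each $i\in I$ gives a nonorientable marked map $T(m;a,b;I)$. Both of its graphs consist of $C_m(a,b)$ and these $|I|$ pairs.

**(B3) The graph $K_{4,6}$.** Take the parts $\{1,2,3,4\}$ and $\{p,p',q,q',r,r'\}$. The faces, preceded by their labels, are
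$$\begin{array}{lll}
1:(1,p,4,q',3,r') & p:(4,p,2,p') & p':(3,p,1,p')\\
2:(2,p,3,q,4,r) & q:(2,q,3,q') & q':(4,q,1,q')\\
3:(1,r,3,p',2,q') & r:(3,r,4,r') & r':(2,r,1,r')\\
4:(1,q,2,r',4,p').
\end{array}$$
Each directed edge occurs once, and each quadrilateral shares one edge with each hexagon. The links at $1,2,3,4$ are
$$(p,p',q,q',r,r'),\quad (p,p',q',q,r',r),\quad (p,p',r,r',q',q),\quad (p,p',r',r,q,q').$$
The map is orientable and marked, and both graphs are the same $K_{4,6}$. Self-dual embeddings of this graph are known from [14].

**(B4) A plane map on $\mathbb Z_7$.** Its faces are
$$\begin{array}{llll}
0:(0,2,4,6) & 1:(0,1,2) & 2:(1,2,4,3) & 3:(0,1,3,5)\\
4:(3,4,5) & 5:(5,6,0) & 6:(4,5,6).
\end{array}$$
Its twelve edges correspond to dual edges as follows.

| edge | 01 | 12 | 02 | 24 | 34 | 13 | 35 | 05 | 45 | 46 | 56 | 06 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
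| dual edge | 13 | 12 | 01 | 02 | 24 | 23 | 34 | 35 | 46 | 06 | 56 | 05 |

The map is marked, and both graphs are simple subgraphs of $C_7(1,2)$.

**(B5) An orientable $(7,3)$-map.** The vertices are $\infty$ and $a_t,b_t$ for $t\in\mathbb Z_3$. The faces are
$$P_t=(\infty,a_t,b_{t+1},a_{t+2},a_{t+1},b_t),\quad Q_t=(\infty,b_t,a_t,a_{t+1}),\quad O=(a_0,b_0,a_2,b_2,a_1,b_1).$$
Each directed edge of $K_7$ minus the triangle $b_0b_1b_2$ occurs once. The faces across the successive edges of $P_t$ are $Q_{t-1},O,P_{t+1},Q_{t+1},P_{t-1},Q_t$, and each $Q_t$ meets $O$ once. So the dual is simple.

The link at $\infty$ is $(a_0,b_0,a_1,b_1,a_2,b_2)$. The link at $a_t$ is $(\infty,b_{t+1},b_t,a_{t+1},b_{t+2},a_{t+2})$.

**(B6) A nonorientable map on $\mathbb Z_8$.** Its faces are
$$\begin{array}{ll}
0:(5,6,1,4,6,0) & 1:(6,7,2,1)\\
2:(7,0,3,2,4,6,2) & 3:(0,1,4,3)\\
4:(1,2,5,4,2,0) & 5:(2,3,6,5)\\
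6:(3,4,7,6,0,2,6) & 7:(4,5,0,7).
\end{array}$$
Both graphs consist of the sixteen even–odd pairs together with $02,06,24,26,46$. The links at $0,2,4,6$ are
$$(6,5,7,3,1,2),\quad(1,5,3,4,0,6,7),\quad(1,6,2,5,7,3),\quad(5,1,7,0,4,2,3).$$
The map is marked. It is nonorientable because its Euler characteristic, $-5$, is odd.

## 4. Nearly complete graphs with nearly complete duals

**Lemma 4.1.** Let $M$ be a marked $(s,j)$-map with $s\ge4$. Let $i\in\{0,6\}$ if $s$ is even, and $i\in\{0,2,4\}$ if $s$ is odd. Then there is a nonorientable $(s+4,j+i)$-map. If $M$ is orientable, there is also an orientable one.

**Proof.** Let $N$ be a set of four new points. If $s$ is odd, set aside one old point $p$. Split the remaining old points into parts of size four or six. For each part, splice in the $K_{4,4}$ of (B2) or the $K_{4,6}$ of (B3), joining that part to $N$.

If $s$ is even, splice in $K_4$ on $N$ when $i=0$, and add nothing when $i=6$.

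If $s$ is odd, splice in $K_5$ on $N\cup\{p\}$, or $W_4$ on $N\cup\{p\}$, or $K_4$ on $N$, for $i=0,2,4$ respectively.

No pair is used twice in either graph. All added blocks are orientable, and the first splice has at least four common points. Lemma 3.3 therefore gives both assertions. ∎

**Theorem 4.2.** Let $0\le j\le s-4$.

i) If $s\ge5$, $s\ne6$ and $\binom s2-j$ is even, there is an orientable $(s,j)$-map.

ii) If $s\ge6$, there is a nonorientable $(s,j)$-map.

**Proof.** In the two tables below, the listed blocks are spliced together. The orientable starting cases are these.

| $(s,j)$ | blocks |
|---|---|
| $(5,0)$ | $T(5;1,2)$ |
| $(7,1)$ | wheels on $C_5(1)$ and $C_5(2)$ |
| $(7,3)$ | (B5) |
| $(8,0)$ | Lemma 4.1 applied to $K_4$ |
| $(8,2)$ | (B4) and the wheel on $C_7(3)$ |
| $(8,4)$ | wheels on $(0,1,2,3,4,5)$ and $(0,2,4,1,5,3)$ |
| $(10,1)$ | wheels on $C_8(1)$ and $C_8(3)$, and a $K_4$ on each parity class of $\mathbb Z_8$ |
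| $(10,3),(10,5)$ | Lemma 4.1 applied to $T(6;1,2)$ and to $W_5$ |

The nonorientable starting cases are these.

| $(s,j)$ | blocks |
|---|---|
| $(6,j)$, $j\le2$ | $T(6;1,2;I)$ with $I\subseteq\{0,1,2\}$ of size $3-j$ |
| $(7,j)$, $j\le3$ | $T(7;1,2;I)$ with $I$ of size $7-j$ |
| $(8,0)$ | Lemma 4.1 applied to $K_4$ |
| $(8,1)$ | (B6) and $K_4$ on the odd points |
| $(8,j)$, $2\le j\le5$ | $T(8;-1,3;I)$ with $I\subseteq\{0,2,4,6\}$ of size $6-j$, and $K_4$ on the odd points |
| $(9,j)$, $j=0,2,4$ | Lemma 4.1 applied to $T(5;1,2)$ |
| $(10,j)$, $j\le6$ | $T(9;1,2;I)$ with $I$ of size $9-j$, and the wheel on $C_9(4)$ |

For $(9,1),(9,3),(9,5)$, start with $T(8;-1,3;\{0\})$ and a new point $\infty$. Splice in $W_4$ on $\{0,2,4,6,\infty\}$, placed so that $\{0,2\}$ is a non-edge of both its graphs. Then splice in, respectively, $K_5$ on $\{1,3,5,7,\infty\}$, or $W_4$ on that set, or $K_4$ on $\{1,3,5,7\}$. The totals are $35$, $33$ and $31$ edges, as required.

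We now pass from $s$ to $s+4$. The induction starts at $s=5,7,8,10$ for i), and at $s=7,8,9,10$ for ii). Given $0\le j'\le s$, choose $i$ as follows.

- If $j'\le s-4$, take $i=0$.
- If $j'>s-4$ and $s$ is odd, one of $i=2,4$ gives $0\le j'-i\le s-4$.
- If $j'>s-4$ and $s$ is even, take $i=6$, unless $(s,j')=(8,5)$. That case occurs only in ii), and we take $i=0$ and the $(8,5)$-map from the table.

Both $i$ and $\binom{s+4}2-\binom s2$ are even, so the parity condition in i) is preserved. Mark the $(s,j'-i)$-map by Lemma 3.2 and apply Lemma 4.1. ∎

The next theorem is the source of the two exceptional surfaces.

**Theorem 4.3.** Every $(5,0)$-map is orientable, and every $(6,1)$-map is nonorientable.

**Proof.** In both cases, each face is a closed walk of length at most five without repeated edges in a simple graph. It is therefore a cycle.

*The $(5,0)$-maps.* There are five quadrilaterals, any two share exactly one edge, and each vertex is missed by exactly one of them. Name the vertices by $\mathbb Z_4\cup\{\infty\}$ so that one face is $(0,1,2,3)$.

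The face missing $i\in\mathbb Z_4$ contains the diagonal $\{i+1,i+3\}$ and exactly one of $\{i+1,i+2\}$ and $\{i+2,i+3\}$. Each edge of $(0,1,2,3)$ is used by one such face, so the choice is the same for all $i$. Up to reflection, these faces are $(\infty,i+1,i+3,i+2)$. As written, the five faces are coherently oriented.

*The $(6,1)$-maps.* There are two edge-disjoint quadrilaterals $Q_1,Q_2$ and four pentagons. Each pentagon shares exactly one edge with every other face. Call an edge *free* if it lies on neither quadrilateral. A pentagon then has one edge of $Q_1$, one edge of $Q_2$, and three free edges.

Two edge-disjoint quadrilaterals cannot share three vertices. So $Q_1$ and $Q_2$ share exactly two vertices $u,v$, and these are opposite in at least one of them. Suppose the faces are coherently oriented. We may write $Q_2=(u,q,v,q')$, and we call the remaining vertices $p,p'$. The pentagons traverse the edges of $Q_1$ and $Q_2$ backwards. Each of $u,v$ lies on at most one free edge.

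*Case 1: $Q_1=(u,p,v,p')$.* If $uv$ is an edge, the pentagon containing $u\to v$ contains $p,u,v,q$ or $q,u,v,p$. By exchanging the quadrilaterals, assume the former.

Whether or not $uv$ is an edge, the step $q\to u$ must now be followed by $u\to p'$. Likewise, the step $v\to p$ must be preceded by $q'\to v$. The free edges of the pentagon through $q,u,p'$ are
$$\{p'p,\,pq',\,q'q\}\quad\text{or}\quad\{p'q',\,q'p,\,pq\}.$$
Those of the pentagon through $q',v,p$ are
$$\{pp',\,p'q,\,qq'\}\quad\text{or}\quad\{pq,\,qp',\,p'q'\}.$$
These two pentagons share zero or two edges, a contradiction.

*Case 2: $Q_1=(u,v,p,p')$.* The pentagon containing $v\to u$ contains $q',v,u,p$ or $p',v,u,q'$. These alternatives are exchanged by swapping $u\leftrightarrow v$ and $p\leftrightarrow p'$ and reversing all orientations. Assume the first. Since $pp'$ is not free, this pentagon is $(q',v,u,p,q)$.

The pentagon containing $q\to u$ must continue with $u\to p'$. It then returns to $q$ along three free edges, so it is $(q,u,p',q',p)$. Both pentagons contain $p\to q$, a contradiction. ∎

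## 5. Quantum codes from graphs on surfaces

The *surface code* of a map is the CSS code whose check matrices $H_X$ and $H_Z$ are its vertex–edge and face–edge incidence matrices modulo two. Its length is $n=|E|$, and it encodes the number $k$ of qubits given by (2.1). Its distance is the least length of a non-boundary cycle in $G$ or $G^*$ [3].

We let $\mu(\Sigma,3)$ be the least $n$ among maps on $\Sigma$ with distance at least three. Our optimal codes will have distance exactly three, so this agrees with the definition in [3].

### 5.1. A lower bound on the length

Distance three does not force $G$ and $G^*$ to be simple, because a short cycle may be a boundary. Shor's code is an example. The following bound allows for this.

**Theorem 5.1.1.** Let $k=2-\chi(\Sigma)\ge1$ and $s=s(k)$. Then $\mu(\Sigma,3)\ge k-2+2s$. If $k\in\{2,4\}$ and equality holds, then $\Sigma$ carries an $(s,\kappa(s)-k)$-map.

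**Proof.** Take a shortest map on $\Sigma$ with distance at least three, and put $\rho=|V|+|F|$. By (2.1), we must show that $\rho\ge2s$.

*Step 1: reductions.* Every loop and every pair of parallel edges in $G$ is a boundary, hence a cut of $G^*$. The same holds with $G$ and $G^*$ exchanged. Neither deleting an edge nor contracting a bridge shortens the non-boundary cycles of a graph.

A loop of $G$ is a bridge of $G^*$, so it could be deleted without lowering the distance. By minimality, neither graph has a loop.

Suppose that $e$ is parallel to $e'$ in $G$ and to $e''$ in $G^*$. The cycle $\{e,e'\}$ meets the cut $\{e,e''\}$ in an even number of edges, so $e'=e''$. Now delete $e$ and contract $e'$. In each of the two graphs, this amounts to deleting one edge and contracting a bridge, which again contradicts minimality. Thus no edge has a parallel partner in both graphs.

*Step 2: the core.* Keep one edge from each parallel class of $G$ and delete the others, $a$ edges in all. Keep one edge from each parallel class of $G^*$ and contract the others in $G$, $b$ edges in all.

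A cycle of $G$ contains all or none of a parallel class of $G^*$, since any two edges of the class form a cut. Hence the contracted edges form a forest in $G$. Dually, the deleted edges form a forest in $G^*$. We obtain a map on $\Sigma$, with graphs $G_0$ and $G_0^*$, having $x=|V|-b$ vertices, $y=|F|-a$ faces and
$$n_0=k-2+x+y$$
edges. Note that $\rho=x+y+a+b$.

For an edge $e$ of this map, let $\lambda(e)$ and $\lambda^*(e)$ be the sizes of its parallel classes in $G^*$ and $G$ respectively. Then
$$\min(\lambda(e),\lambda^*(e))=1,\qquad\sum_e(\lambda(e)-1)=b,\qquad\sum_e(\lambda^*(e)-1)=a.$$

A cycle of $G_0$ lifts to a cycle of length $\sum\lambda(e)$ in the simple graph left after the deletions. So every cycle of $G_0$ has $\lambda$-length at least three. Dually, every cycle of $G_0^*$ has $\lambda^*$-length at least three.

In particular, at most $\binom x2$ edges have $\lambda=1$, and at most $\binom y2$ edges have $\lambda^*=1$. Therefore
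$$b\ge n_0-\binom x2=k-\kappa(x)+y-x,\qquad a\ge n_0-\binom y2=k-\kappa(y)+x-y,\tag{5.1}$$
and
$$n_0\le\binom x2+\binom y2,\quad\text{that is,}\quad k\le\binom{x-1}2+\binom{y-1}2.\tag{5.2}$$
By duality we may assume $x\le y$. Then (5.2) gives $y\ge3$.

*Step 3: counting.* If $x\ge s$, then $\rho\ge2s$. Equality forces $x=y=s$ and $a=b=0$, so the map is an $(s,\kappa(s)-k)$-map.

If $x<s\le y$, then $\kappa(x)\le\kappa(s-1)<k$. By (5.1), $\rho\ge2y+k-\kappa(x)>2s$.

It remains to treat $y<s$. Adding the inequalities (5.1) gives
$$\rho\ge\psi(x)+\psi(y),\qquad\text{where }\ \psi(z)=k+z-\kappa(z).$$
The function $\psi$ is concave, with $\psi(1)=k+1$ and $\psi(s-1)\ge s$.

Suppose $k\ge5$. Then $k+1\ge s$: this is immediate for $k=5$, and for $s\ge7$ we have $k>\kappa(s-1)\ge s-2$. Hence $\psi\ge s$ on $[1,s-1]$, and $\rho\ge2s$.

Now suppose $k\le4$. Then $s=5$ for $k=1,2$, and $s=6$ for $k=3,4$.

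If $x=1$, every edge of $G_0$ is a loop and has $\lambda\ge3$. Thus $n\ge3n_0\ge3k+6$, and $\rho\ge2k+8$. This is at least $2s$, with strict inequality for $k\ge2$.

If $x\ge2$, we use $\psi(2)=\psi(5)=k+3$ and $\psi(3)=\psi(4)=k+4$.

- For $k=3$ and $k=4$, we get $\rho\ge12$ and $\rho\ge14$ respectively.
- For $k=2$, we have $y\in\{3,4\}$, so $\rho\ge11$.
- For $k=1$, we get $\rho\ge9$, and must exclude equality.

If $k=1$ and $\rho=9$, then $x=2$ and both inequalities (5.1) are equalities. Since $a\ge0$, this forces $y=3$, $n_0=4$, $a=1$ and $b=3$.

All values of $\lambda$ and $\lambda^*$ are then at most two, so neither core graph has a loop. Thus $G_0$ is bipartite, and all degrees in $G_0^*$ are even. But the three edges with $\lambda^*=1$ form a triangle in $G_0^*$, and the fourth edge doubles one of its sides. This gives a vertex of degree three, a contradiction.

For $k=2$ and $k=4$, all cases other than $x\ge s$ gave $\rho>2s$. This proves the last assertion. ∎

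### 5.2. The optimal class of $[[k-2+2s(k),\,k,\,3]]$ binary quantum codes

**Theorem 5.2.1.** Let $\Sigma$ be a closed surface other than the sphere, and let $k=2-\chi(\Sigma)$. Then
$$\mu(\Sigma,3)=\begin{cases}11&\text{if $\Sigma$ is the Klein bottle},\\[2pt] 15&\text{if $\Sigma$ is the double torus},\\[2pt] k-2+2\Big\lceil \dfrac{5+\sqrt{8k+9}}{2}\Big\rceil&\text{otherwise.}\end{cases}$$

**Proof.** The lower bounds follow from Theorem 5.1.1, together with Theorem 4.3 for the two exceptional surfaces.

For the upper bounds, put $s=s(k)$ and $j=\kappa(s)-k$. Since $\kappa(s)-\kappa(s-1)=s-3$, we have $0\le j\le s-4$. An $(s,j)$-map has $\binom s2-j=k-2+2s$ edges and Euler characteristic $2-k$. Its distance is at least three, because both graphs are simple.

If $\Sigma$ is orientable, then $k$ is even, and so is the number of edges. Theorem 4.2 therefore supplies the required map on every surface except the following three.

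*The projective plane.* Take a one-sided triangle and replace each edge by three parallel edges enclosing two digons. This is Shor's $[[9,1,3]]$ code [2].

*The Klein bottle.* Embed $K_5$ with faces
$$(1,2,3,4),\quad(0,1,3,4,2),\quad(0,2,1,3),\quad(0,3,2,4),\quad(0,4,1).$$
The links are cycles and $\chi=0$. The second and third faces traverse $13$ in the same direction and $02$ in opposite directions, so the surface is nonorientable. These two edges are the only parallel pair in the dual.

Replace $13$ by two edges bounding a digon. The dual becomes simple, and the only short cycle of the graph is a face. The resulting code has $11$ qubits.

*The double torus.* Embed $K_6$ on $\mathbb Z_5\cup\{\infty\}$ with faces
$$(\infty,i,i+1,i+3)\ \ (i\in\mathbb Z_5),\qquad(0,4,3,2,1),\qquad(0,3,1,4,2).$$
Each directed edge occurs once. Quadrilateral $i$ meets the two pentagons and the quadrilaterals $i\pm3$, so the dual is simple. Here $\chi=-2$, and the code has $15$ qubits.

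Finally, we check that all these distances are exactly three. Let $G$ be $K_s$ with at most $s-4$ edges removed. An induced cycle of length $\ell\ge4$ accounts for at least $\ell-2$ missing edges. Hence one of the other $s-\ell$ vertices is adjacent to the whole cycle, and the cycle is a sum of triangles. In the three special maps, every two vertices are adjacent.

In all cases, cycles of length at most three span the cycle space. Since $k\ge1$, one of them is not a boundary. ∎

**Example 5.2.2.** For $k=30$ we have $s=11$ and $j=5$. Start with the two wheels on $C_5(1)$ and $C_5(2)$, which have $20$ edges in total. Lemmas 3.2 and 4.1 add a $K_{4,6}$ and a $K_4$, giving a $[[50,30,3]]$ code on the orientable surface of genus $15$.

The table compares the first codes of [6] with the optimum on the same surfaces.

| logical qubits $k$ | 2 | 30 | 36 | 92 | 102 |
|---|---|---|---|---|---|
| length in [6] | 18 | 60 | 68 | 138 | 150 |
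| optimal length | 10 | 50 | 58 | 124 | 134 |

In general, a code of [6] on $m\ge9$ vertices has $k=m(m-1)/4-2m+2\le\kappa(m-1)$. So $s(k)<m$, and the code is never optimal.

## 6. Conclusion

We have found a shortest distance-three surface code on every closed surface other than the sphere, which encodes no qubits. This settles the case $d=3$ of the problem of Bombin and Martin-Delgado. It also shows that their codes from complete graphs are optimal, and that the same formula extends to all the intermediate genera, with two exceptions.

As in [3, 6], the check weights grow with $k$. We have not determined $\mu(\Sigma,d)$ for $d\ge4$, or the optimum under a bound on the check weights.

## References

[1] A. Yu. Kitaev, Fault-tolerant quantum computation by anyons, *Ann. Phys.* 303 (2003), 2–30.

[2] M. H. Freedman and D. A. Meyer, Projective plane and planar quantum codes, *Found. Comput. Math.* 1 (2001), 325–332.

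[3] H. Bombin and M. A. Martin-Delgado, Topological quantum error correction with optimal encoding rate, arXiv:quant-ph/0602063.

[4] H. Bombin and M. A. Martin-Delgado, Homological error correction: classical and quantum codes, arXiv:quant-ph/0605094.

[5] D. J. Pengelley, Self-dual orientable embedding of $K_n$, *J. Combin. Theory Ser. B* 18 (1975), 46–52.

[6] A. Naghipour, M. A. Jafarizadeh and S. Shahmorad, Topological quantum codes from self-complementary self-dual graphs, arXiv:1503.05710.

[7] A. Naghipour, M. A. Jafarizadeh and S. Shahmorad, Construction of quantum codes based on self-dual orientable embeddings of complete multipartite graphs, arXiv:1507.01536.

[8] D. Bhowmik, D. Maity, B. P. Yadav and A. K. Upadhyay, New classes of quantum codes associated with surface maps, arXiv:2007.01684.

[9] P.-J. H. S. Derks, L. Berent, M. Webster, R. Wille, J. Eisert and A. Kubica, High-rate low-distance color codes, arXiv:2611.23420.

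[10] G. Ringel, Wie man die geschlossenen nichtorientierbaren Flächen in möglichst wenig Dreiecke zerlegen kann, *Math. Ann.* 130 (1955), 317–326.

[11] M. Jungerman and G. Ringel, Minimal triangulations on orientable surfaces, *Acta Math.* 145 (1980), 121–154.

[12] S. Lins, Graph-encoded maps, *J. Combin. Theory Ser. B* 32 (1982), 171–181.

[13] J. Edmonds, On the surface duality of linear graphs, *J. Res. Nat. Bur. Standards* 69B (1965), 121–123.

[14] D. Archdeacon and N. Hartsfield, Self-dual embeddings of complete bipartite graphs, *J. Combin. Theory Ser. B* 54 (1992), 249–256.

[15] D. Archdeacon, Self-dual embeddings of complete multipartite graphs, *J. Graph Theory* 18 (1994), 735–749.
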